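# Homology cobordant Sol manifolds are homeomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two closed oriented Sol 3-manifolds are integer homology cobordant if and only if they are orientation-preservingly homeomorphic, even if the cobordism is only a topological manifold. For Sol rational homology spheres, a homology cobordism with $\mathbb F_2$ coefficients already forces a homeomorphism. Both results extend to connected sums.

## 1. Introduction

All 3-manifolds are closed and oriented, and $\cong$ denotes orientation-preserving diffeomorphism (equivalently, homeomorphism). An *$R$-homology cobordism* from $Y$ to $Y'$ is a compact oriented **topological** 4-manifold $W$ with $\partial W=-Y\sqcup Y'$ such that both inclusions induce isomorphisms on $H_*(\,\cdot\,;R)$. Smooth homology cobordisms are a special case. A $\mathbb Z$-homology cobordism is an $\mathbb F_p$-homology cobordism for every prime $p$.

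### Previous results

Lidman and Pinzón-Caicedo [LP, Theorem 1.1] proved that two Sol rational homology spheres with $|H_1|=16$ are smoothly $\mathbb Z$-homology cobordant only if they are orientation-preservingly homeomorphic. Their proof uses Heegaard Floer $d$-invariants, and they leave the case of larger first homology open. To my knowledge this is the best previous classification result for Sol manifolds.

For lens spaces the analogous statement is known smoothly (see [DW], and [ME] for connected sums), and topologically when the order is prime [GL].

### New results

Call a Sol manifold $Y$ *$p$-large* if $\dim H_1(Y;\mathbb F_p)\ge2$. We will see that every Sol rational homology sphere is $2$-large, and that a Sol torus bundle with monodromy $A$ is $p$-large exactly when $p$ divides $\operatorname{tr}A-2$.

**Theorem A.** *Let $Y$ and $Y'$ be any closed oriented Sol manifolds.*

1. *$Y$ and $Y'$ are $\mathbb Z$-homology cobordant if and only if $Y\cong Y'$.*
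2. *If $Y$ is $p$-large, then $Y$ and $Y'$ are $\mathbb F_p$-homology cobordant if and only if $Y\cong Y'$.*

**Theorem B.** *Let $Y=Y_1\#\cdots\#Y_n$ and $Y'=Y'_1\#\cdots\#Y'_{n'}$ be connected sums of Sol manifolds. If $Y$ and $Y'$ are $\mathbb F_p$-homology cobordant, they have the same oriented $p$-large summands, counted with multiplicity. If they are $\mathbb Z$-homology cobordant, then $Y\cong Y'$.*

Compared with [LP], we remove the restriction on $|H_1|$, include all Sol torus bundles, drop smoothness, weaken the coefficients, and allow connected sums.

The hypothesis in Theorem A(2) cannot be dropped. The cobordism of [LP, Corollary 2.8] joins a Sol rational homology sphere to a lens space of order $|H_1|/16$. It consists of two 1-handles and two 2-handles, each 2-handle running algebraically twice over its own 1-handle. It is therefore an $\mathbb F_p$-homology cobordism for odd $p$. So for odd $p$, infinitely many Sol manifolds with $|H_1|=16p$ are mutually $\mathbb F_p$-homology cobordant.

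### Method

A homology cobordism identifies the pro-$p$ completions of the fundamental groups. This is not enough, since distinct Sol manifolds can have isomorphic profinite completions [Fu]. But it also preserves the Atiyah–Singer signature invariants of all $p$-covers. The use of such invariants for homology cobordism goes back to Gilmer–Livingston [GL] and, for towers of $p$-covers, to Cha [Cha].

The main new step is Proposition 4.1. It shows that a limit of these invariants detects the lattice $\mathbb Z^2$ inside $\mathbb Z_p^2$, up to the closure of the monodromy action. The calculation uses cyclic plumbings as in Hirzebruch's work on signature defects of cusps [Hi], and a telescoping identity familiar from Sczech's Eisenstein cocycle [Scz].

## 2. Signature invariants of $p$-covers

Let a nontrivial finite cyclic group $C=\langle\gamma\rangle$ act freely on a possibly disconnected 3-manifold $\Sigma$, smoothly and preserving orientation. Since $\Omega_3(BC)$ is finite, some number $k\geq 1$ of copies of $\Sigma$ bounds a compact smooth oriented free $C$-manifold $V$. The Atiyah–Singer invariant [AS, §7] is
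$$\alpha(\Sigma,\gamma)=-\tfrac1k\operatorname{Sign}(\gamma,V).$$
Here $\operatorname{Sign}(\gamma,V)$ is the trace of $\gamma$ on the positive part of the intersection form minus its trace on the negative part. It vanishes for free actions on closed topological 4-manifolds ([Wa, §14B]; see also [Cha, Lemma 2.1]). By Novikov additivity, $\alpha$ is well defined and can be computed from a topological $V$.

We use three standard properties.

**(α1)** Suppose the action extends smoothly over a compact oriented $X$ with $\partial X=\Sigma$. Suppose $\gamma$ has isolated fixed points $P$ with rotation angles $\theta_P,\theta'_P$, and orientable fixed surfaces $S$ with normal rotation angles $\theta_S$. The $G$-signature theorem [AS, §6], applied to $kX\cup-V$, gives
$$\alpha(\Sigma,\gamma)=-\sum_P\cot\frac{\theta_P}2\cot\frac{\theta'_P}2+\sum_S(S\cdot S)\csc^2\frac{\theta_S}2-\operatorname{Sign}(\gamma,X).$$

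**(α2)** A topological $\mathbb Q$-homology cobordism with a free $C$-action preserves $\alpha$. Indeed, attaching $k$ copies of it to $V$ does not change the equivariant rational intersection form.

**(α3)** The invariant is additive under disjoint union, and components not preserved by $\gamma$ contribute zero, since they can be filled by pieces that $\gamma$ permutes without preserving any. It is unchanged by equivariant $0$-surgery, which only adds 1-handles to $V$.

Fix a prime $p$. For connected $Y$, let $\Pi(Y)$ be the pro-$p$ completion of $\pi_1Y$. Let $\psi:\Pi(Y)\to G$ be a continuous homomorphism to a pro-$p$ group, let $U\le G$ be open, and let $\gamma\in N_G(U)\setminus U$. Then $\gamma$ acts as a deck transformation of the cover of $Y$ with fibre $G/U$. Denote its invariant by $\alpha(Y,\psi;U,\gamma)$. This depends only on the conjugacy class of $\psi$. When $\psi$ is the identity we write $\alpha_Y(U,\gamma)$.

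An isomorphism $\Phi:\Pi(Y)\to\Pi(Y')$ is an *$\alpha$-isomorphism* if $\alpha_Y(U,\gamma)=\alpha_{Y'}(\Phi U,\Phi\gamma)$ for all $U$ and $\gamma$.

**Lemma 2.1.** *An $\mathbb F_p$-homology cobordism $W$ from $Y$ to $Y'$ induces an isomorphism $\Phi:\Pi(Y)\to\Pi(Y')$ such that*
$$\alpha(Y,\psi\Phi;U,\gamma)=\alpha(Y',\psi;U,\gamma)$$
*for all $\psi:\Pi(Y')\to G$ and all $U,\gamma$. In particular, $\Phi$ is an $\alpha$-isomorphism.*

*Proof.* By Stallings' theorem [St], a homomorphism of finitely generated groups that is bijective on $H_1(\,\cdot\,;\mathbb F_p)$ and surjective on $H_2(\,\cdot\,;\mathbb F_p)$ induces an isomorphism of pro-$p$ completions. This applies to $\pi_1Y\to\pi_1W$ and $\pi_1Y'\to\pi_1W$, and defines $\Phi$.

The two covers in question form the boundary of a cover $\widetilde W$ of $W$ with fibre $G/U$, on which $N_G(U)/U$ acts freely. The action of $\pi_1W$ on $\mathbb F_p[G/U]$ factors through a finite $p$-group, so this module has a filtration with trivial quotients $\mathbb F_p$. Hence $H_*(W,Y;\mathbb F_p[G/U])=0$, and likewise for $Y'$. So $\widetilde W$ is an $\mathbb F_p$-homology cobordism. Its homology is finitely generated, so it is also a $\mathbb Q$-homology cobordism, and (α2) applies. ∎

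By this lemma, Theorem A(2) follows from the next statement, which we prove in §§3–6.

**Theorem 2.2.** *Let $Y,Y'$ be Sol manifolds, with $Y$ $p$-large. If there is an $\alpha$-isomorphism $\Pi(Y)\to\Pi(Y')$, then $Y\cong Y'$.*

## 3. Sol manifolds and their pro-$p$ groups

Put $L=\mathbb Z^2$, $L_p=\mathbb Z_p^2$ and $T=\mathbb R^2/L$. Orient $\mathbb R\times T$ by $d\tau\wedge dx_1\wedge dx_2$. Call $A\in SL_2(\mathbb Z)$ *hyperbolic* if $|\operatorname{tr}A|>2$.

A closed orientable Sol manifold is either a torus bundle with hyperbolic monodromy, or a *semi-bundle*: a union of two twisted $I$-bundles over the Klein bottle, double covered by such a torus bundle [Sco, Theorems 4.17 and 5.3]. Objects attached to a second manifold will carry primes.

### 3.1. Bundles

For hyperbolic $A$, let
$$M_A=(\mathbb R\times T)/\langle t\rangle,\qquad t(\tau,x)=(\tau+1,Ax).$$
Then $\pi_1M_A=L\rtimes_A\langle t\rangle$ and $H_1(M_A)=\mathbb Z\oplus L/(A-I)L$. So $M_A$ is $p$-large exactly when $p\mid\operatorname{tr}A-2$. Put $\Gamma=\langle A\rangle$.

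Let $\lambda$ be the eigenvalue of $A$ with $|\lambda|>1$. Choose real eigenvectors $\epsilon_\pm$ for $\lambda^{\pm1}$ with $\det(\epsilon_-,\epsilon_+)=1$, and write $x=\xi_+\epsilon_++\xi_-\epsilon_-$. Then $\det(Ax,x)=-(\lambda-\lambda^{-1})\xi_+\xi_-$.

Let $Q$ be the primitive integral quadratic form that is a positive multiple of $\operatorname{sgn}(\lambda)\det(Ax,x)$, and let $D$ be its discriminant. Then
$$Q(x)=-\sqrt D\,\xi_+\xi_-.\tag{1}$$
The form $Q$ is $A$-invariant. Since $(\operatorname{tr}A)^2-4$ is not a square, neither is $D$, and $Q$ does not vanish on $L\setminus0$. We write $B(x,y)=Q(x+y)-Q(x)-Q(y)$.

**Lemma 3.1.** *Suppose $\lambda=\lambda'$, and $h\in GL_2(\mathbb Z)$ satisfies $Q'\circ h=Q$. Then $hAh^{-1}=(A')^{\det h}$, and $M_A\cong M_{A'}$.*

*Proof.* We have $D=D'$. By (1), for some $\beta\in\mathbb R^\times$, either $h\epsilon_\pm=\beta^{\pm1}\epsilon'_\pm$ or $h\epsilon_\pm=\beta^{\pm1}\epsilon'_\mp$. In the first case $\det h=1$ and $hAh^{-1}=A'$. In the second, $\det h=-1$ and $hAh^{-1}=(A')^{-1}$. The orientation-preserving map $(\tau,x)\mapsto((\det h)\tau,hx)$ descends to the quotients. ∎

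If $\operatorname{tr}A=3$ then $D=5$, and all forms of discriminant $5$ are equivalent. So there is exactly one oriented Sol bundle of trace $3$. Every other Sol bundle is $p$-large for some $p$.

### 3.2. Semi-bundles

For $j=0,1$, let $(e_j,f_j)$ be a basis of $L$, and define $\sigma_j\in GL_2(\mathbb Z)$ by $\sigma_je_j=e_j$ and $\sigma_jf_j=-f_j$. Set
$$Y(\sigma_0,\sigma_1)=(\mathbb R\times T)/\langle\iota_0,\iota_1\rangle,\qquad\iota_j(\tau,x)=(j-\tau,\ \sigma_jx+\tfrac12e_j).$$
The point $\frac12e_j\in T$ is determined by $\sigma_j$. The quotient is $[0,\frac12]\times T$ with each end folded onto a Klein bottle. Gluing maps of tori are isotopic to linear ones, so every oriented semi-bundle has this form.

Put $A=\sigma_1\sigma_0$, which is hyperbolic in the Sol case. After a translation of $T$, the double cover $(\mathbb R\times T)/\langle\iota_1\iota_0\rangle$ is $M_A$. Each $\sigma_j$ has determinant $-1$ and conjugates $A$ to $A^{-1}$, so it preserves $Q$.

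By van Kampen's theorem, $H_1$ is generated by $L$ and two classes $k_0,k_1$, with relations $2k_j=e_j$ and $2f_j=0$. The vectors $f_0,f_1$ are independent, since otherwise $Af_0=f_0$. So a Sol semi-bundle is a rational homology sphere, and it is $p$-large exactly when $p=2$. Also $A\equiv I\pmod2$, so $M_A$ is $2$-large.

**Lemma 3.2.** *Suppose $h\in SL_2(\mathbb Z)$ satisfies $hAh^{-1}=A'$ and $h\sigma_0h^{-1}\in\{\sigma'_0,\sigma'_1\}$. Then $Y(\sigma_0,\sigma_1)\cong Y(\sigma'_0,\sigma'_1)$.*

*Proof.* In the first case $h$ conjugates $(\sigma_0,\sigma_1)$ to $(\sigma'_0,\sigma'_1)$; use $(\tau,x)\mapsto(\tau,hx)$. In the second, $\sigma'_1h$ conjugates $(\sigma_0,\sigma_1)$ to $(\sigma'_1,\sigma'_0)$; use $(\tau,x)\mapsto(\frac12-\tau,\sigma'_1hx)$. Both maps preserve orientation. ∎

### 3.3. Completions

Suppose $p\mid\operatorname{tr}A-2$. From now on, $N$ denotes a power of $p$. Since $(A-I)^2\equiv0\pmod p$, we have $A^p\equiv I\pmod p$, and by induction
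$$A^N\equiv I\pmod N.\tag{2}$$
So $A^z$ is defined for $z\in\mathbb Z_p$. The closure $\overline\Gamma$ of $\Gamma$ in $SL_2(\mathbb Z_p)$ is an infinite quotient of $\mathbb Z_p$. Hence $z\mapsto A^z$ is an isomorphism $\mathbb Z_p\to\overline\Gamma$.

By (2), the subgroup $NL\rtimes\langle t^N\rangle$ of $\pi_1M_A$ is normal. It has $p$-power index and lies in every normal subgroup of index $N$. Therefore
$$\Pi(M_A)=L_p\rtimes\mathbb Z_p.$$
For a semi-bundle $Y$ and $p=2$, the group $\Pi(M_A)$ has index two in $\Pi(Y)$. Conjugation on $L_2$ identifies $\Pi(Y)/L_2$ with
$$\overline\Delta=\overline\Gamma\sqcup\overline\Gamma\sigma_0\subset GL_2(\mathbb Z_2).$$

**Lemma 3.3.** *Let $Y,Y'$ be Sol manifolds with $Y$ $p$-large, and let $\Phi:\Pi(Y)\to\Pi(Y')$ be an isomorphism. Then $Y'$ is $p$-large, and $Y,Y'$ are both bundles or both semi-bundles. The restriction of $\Phi$ to $L_p$ is an element $g\in GL_2(\mathbb Z_p)$ with $g\overline\Gamma g^{-1}=\overline{\Gamma'}$. For semi-bundles, also $g\overline\Delta g^{-1}=\overline{\Delta'}$ and $\Phi(\Pi(M_A))=\Pi(M_{A'})$.*

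*Proof.* The group $\Pi$ determines $H_1(\,\cdot\,;\mathbb F_p)$, so $Y'$ is $p$-large.

Let $\gamma$ lie in an abelian normal subgroup of $\Pi(Y)$, and let it act on $L_p$ by $\beta$. That subgroup contains the commutators $(\beta-I)L_p$, so $(\beta-I)^2=0$. But $\beta$ is semisimple, being either $A^z$ or an involution. So $\beta=I$ and $\gamma\in L_p$.

Thus $L_p$ is the unique maximal abelian normal subgroup, and $\Phi$ preserves it. The remaining claims follow by considering the action on $L_p$ and its determinant. ∎

## 4. The signature invariants detect the lattice

Suppose $M_A$ is $p$-large. Consider the open normal subgroup $U_N=NL_p\rtimes N^2\mathbb Z_p$ of $\Pi(M_A)$. For nonzero $x\in L/NL=L_p/NL_p$, put
$$\alpha_N(x)=\alpha_{M_A}(U_N,x).$$
For $v\in L_p\setminus0$, let $O_N(v)$ be the image of $\overline\Gamma v$ in $L/NL$. It has at most $N$ elements by (2), and it omits $0$ for large $N$.

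**Proposition 4.1.** *For every $v\in L_p\setminus0$,*
$$\mu(v):=\lim_{N\to\infty}\frac{\pi^2}{N^4}\sum_{x\in O_N(v)}\alpha_N(x)=\sum_{x\in(L\cap\overline\Gamma v)/\Gamma}\frac{\sqrt D}{Q(x)}.$$

The sum on the right is finite. Indeed, all its terms have $Q(x)=Q(v)$, and the fundamental domain $1\le|\xi_+/\xi_-|<\lambda^2$ for $\Gamma$ meets each level set of $Q$ in a bounded set. So $\mu(v)\ne0$ exactly when $\overline\Gamma v$ meets $L$. In that case $Q(v)$ is a nonzero integer with the same sign as $\mu(v)$.

### 4.1. An equivariant filling

This subsection applies to any hyperbolic $A$. The matrices $E(a)=\left(\begin{smallmatrix}0&-1\\1&a\end{smallmatrix}\right)$, $a\in\mathbb Z$, generate $SL_2(\mathbb Z)$ as a monoid, and $E(0)^4=I$. So we can write $A=E(a_1)\cdots E(a_s)$ with $s\ge3$. Extend $(a_i)$ periodically. Starting from the standard basis $w_0,w_1$, define $w_i\in L$ for all $i\in\mathbb Z$ by
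$$w_{i-1}+w_{i+1}=a_iw_i.$$
Then $\det(w_i,w_{i+1})=1$, $\det(w_{i-1},w_{i+1})=a_i$ and $w_{i+s}=Aw_i$.

Let $X$ be the following quotient of $[0,1]\times\mathbb R\times T$, with coordinates $(\varrho,\tau,x)$. Over $(0,\tau)$, collapse the orbits of the circle $\mathbb Rw_i/\mathbb Zw_i$ if $i-1<\tau<i$, and collapse all of $T$ if $\tau\in\mathbb Z$. This is the standard $T$-equivariant plumbing of disc bundles over the spheres $S_i$ lying over $\{0\}\times[i-1,i]$.

Near $P_i=S_i\cap S_{i+1}$ there are complex coordinates $(z,z')$ given by
$$\varrho=2|zz'|,\qquad\tau=i+|z|^2-|z'|^2,\qquad x=\frac{\arg z}{2\pi}w_i+\frac{\arg z'}{2\pi}w_{i+1}.$$
Here $S_i=\{z=0\}$, and the complex orientation is $d\varrho\wedge d\tau\wedge dx_1\wedge dx_2$. We have $S_i\cdot S_{i+1}=1$, and comparing adjacent charts gives $S_i\cdot S_i=-a_i$.

The map $F(\varrho,\tau,x)=(\varrho,\tau+s,Ax)$ generates a free action on $X$ and sends $S_i$ to $S_{i+s}$. The compact manifold $X_m=X/\langle F^m\rangle$ has oriented boundary $M_{A^m}$. The spheres $S_i$, $i\in\mathbb Z/ms$, form a basis of $H_2(X_m)$.

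### 4.2. A tail estimate

Write $\langle y\rangle=\max(1,|y|)$.

**Lemma 4.2.** *Let $q$ be an integral binary quadratic form with $q(1,0)q(0,1)\ne0$. Uniformly in $n\in\mathbb Z_p$ and $2\le R\le N$,*
$$\sum_{\substack{(y,y')\in\mathbb Z^2,\ q(y,y')\equiv n\ (\mathrm{mod}\ N)\\R\le\max(|y|,|y'|)\le N}}\frac1{\langle y\rangle\langle y'\rangle}=O\!\left(\frac{\log R}R+\frac{\log^2N}{\sqrt N}\right).$$

*Proof.* Fix $y$, and factor $q(y,y')-n=b(y'-\theta_1)(y'-\theta_2)$ over $\overline{\mathbb Q}_p$, where $b=q(0,1)$. Each solution $y'$ of the congruence satisfies $|y'-\theta_j|_p\le(N|b|_p)^{-1/2}$ for some $j$. Two distinct solutions with the same $j$ therefore differ by at least $(N|b|_p)^{1/2}$. So there are $O(1+H/\sqrt N)$ solutions with $|y'|<2H$.

Summing over $y$, the terms with $H\le|y'|<2H$ and $|y|\le|y'|$ contribute $O\big((H^{-1}+N^{-1/2})\log H\big)$. Now sum over $H=2^kR\le N$. The terms with $|y'|\le|y|$ are handled symmetrically. ∎

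### 4.3. Proof of Proposition 4.1

**Step 1: the fixed point formula.** After rescaling the fibre by $1/N$, the cover belonging to $U_N$ is $M_{A^{N^2}}$, and $x$ acts on it by translation by $x/N\in T$. By (2), this action extends over $X_{N^2}$.

Put $y_i=y_i(x)=\det(w_i,x)$, so that $x=-y_{i+1}w_i+y_iw_{i+1}$. The rotation angles at $P_i$ are $-2\pi y_{i+1}/N$ and $2\pi y_i/N$. The sphere $S_i$ is fixed pointwise exactly when $y_i\equiv0\pmod N$. Two consecutive $y_i$ cannot both vanish modulo $N$. Define
$$c_{i,N}(x)=\begin{cases}\cot(\pi y_i/N)\cot(\pi y_{i+1}/N)&\text{if }y_i,y_{i+1}\not\equiv0,\\-a_i\csc^2(\pi y_{i+1}/N)&\text{if }y_i\equiv0,\\0&\text{if }y_{i+1}\equiv0.\end{cases}$$
By (α1),
$$\alpha_N(x)=\sum_{i=0}^{sN^2-1}c_{i,N}(x)-\operatorname{Sign}(x,X_{N^2}).$$
The last term has absolute value at most $b_2(X_{N^2})=sN^2$. Moreover $c_{i+s,N}(Ax)=c_{i,N}(x)$, and $O_N(v)$ is $A$-invariant with at most $N$ elements. Hence
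$$\frac{\pi^2}{N^4}\sum_{x\in O_N(v)}\alpha_N(x)=\sum_{i=0}^{s-1}\ \sum_{x\in O_N(v)}\frac{\pi^2}{N^2}c_{i,N}(x)+O(1/N).\tag{3}$$

**Step 2: passing to the limit.** For fixed $x\in L\setminus0$, the quantity $\pi^2N^{-2}c_{i,N}(x)$ tends to
$$c_i(x)=\begin{cases}1/(y_iy_{i+1})&\text{if }y_iy_{i+1}\ne0,\\-a_i/y_{i+1}^2&\text{if }y_i=0,\\0&\text{if }y_{i+1}=0.\end{cases}$$
Fix $i$. Use $(y_i,y_{i+1})$ as coordinates on $L$, with maximum norm $\|\cdot\|$. Represent the elements of $O_N(v)$ by vectors with coordinates in $(-N/2,N/2]$. Since $|\sin(\pi y/N)|\ge2|y|/N$ in this range,
$$N^{-2}c_{i,N}(x)=O\big(1/(\langle y_i\rangle\langle y_{i+1}\rangle)\big).$$
The same bound holds for $c_i(x)$, for all $x\in L\setminus 0$.

Every representative satisfies $Q(x)\equiv Q(v)\pmod N$. By Lemma 4.2, those with $\|x\|\ge R$ contribute $O(R^{-1}\log R+N^{-1/2}\log^2N)$ to the inner sum in (3).

Put $\Omega=L\cap\overline\Gamma v$. The set $\overline\Gamma v$ is closed in $L_p$. So for fixed $R$ and large $N$, the representatives with $\|x\|<R$ are exactly the points of $\Omega$ with $\|x\|<R$. Points of $\Omega$ satisfy the congruence for every $N$, so Lemma 4.2 also shows that $\sum_{x\in\Omega}c_i(x)$ converges absolutely.

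Let $N\to\infty$ and then $R\to\infty$. The limit $\mu(v)$ exists, and
$$\mu(v)=\sum_{i=0}^{s-1}\sum_{x\in\Omega}c_i(x)=\sum_{x\in\Omega/\Gamma}\ \sum_{i\in\mathbb Z}c_i(x).\tag{4}$$
The second equality uses $c_i(A^{-j}x)=c_{i+js}(x)$.

**Step 3: telescoping.** Fix $x\in L\setminus0$, and choose $x^*\in\mathbb R^2$ with $\det(x,x^*)=1$. The function $f(w)=\det(w,x^*)/\det(w,x)$ depends only on the line through $w$, and satisfies
$$f(w')-f(w)=\frac{\det(w,w')}{\det(w,x)\det(w',x)}.$$
If $y_iy_{i+1}\ne0$, then $c_i(x)=f(w_{i+1})-f(w_i)$. If $y_i=0$, then $y_{i-1}=-y_{i+1}$, so
$$c_{i-1}(x)+c_i(x)=-a_i/y_{i+1}^2=f(w_{i+1})-f(w_{i-1}).$$
As $i\to\pm\infty$, the line $\mathbb Rw_i$ tends to $\mathbb R\epsilon_\pm\neq\mathbb Rx$. Therefore
$$\sum_{i\in\mathbb Z}c_i(x)=f(\epsilon_+)-f(\epsilon_-)=-\frac1{\xi_+\xi_-}=\frac{\sqrt D}{Q(x)}.$$
Substituting this into (4) proves the proposition. ∎

## 5. Theorem 2.2 for bundles

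We use Weber's theorem [We]: *a primitive integral binary quadratic form of positive nonsquare discriminant represents infinitely many primes.* We also use the following version of a classical observation.

**Lemma 5.1.** *Let $Q,Q'$ be integral forms with the same discriminant $D$. Let $v,v'\in L$ be primitive, with $Q(v)=Q'(v')=2^j\ell$ for an odd prime $\ell$. Assume that $j=0$, or that $B(v,L)$ and $B'(v',L)$ both lie in $2^{j+1}\mathbb Z$. Then some $h\in GL_2(\mathbb Z)$ satisfies $Q'\circ h=Q$ and $hv=v'$.*

*Proof.* Put $n=2^j\ell$. Choose bases $(v,w)$ and $(v',w')$ of $L$, and put $b=B(v,w)$ and $b'=B'(v',w')$. Then
$$b^2-4nQ(w)=D=b'^2-4nQ'(w').$$
After possibly negating $w'$, we have $b\equiv b'\pmod\ell$. Under either hypothesis, $b\equiv b'\pmod{2^{j+1}}$ as well. So $b\equiv b'\pmod{2n}$, and adding a multiple of $v'$ to $w'$ arranges $b=b'$. Then $Q(w)=Q'(w')$. Set $hv=v'$ and $hw=w'$. ∎

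**Proposition 5.2.** *Let $M_A$ be $p$-large, let $\Phi:\Pi(M_A)\to\Pi(M_{A'})$ be an $\alpha$-isomorphism, and let $g=\Phi|_{L_p}$. Then*
$$gL\subset\overline{\Gamma'}\cdot L,\qquad Q'\circ g=Q,\qquad D=D',\qquad\lambda=\lambda',$$
*and $M_A\cong M_{A'}$.*

*Proof.* **Step 1: $g$ preserves $\mu$.** By Lemma 3.3, $\Phi(t)=b\,(t')^u$ with $b\in L_p$ and $u\in\mathbb Z_p^\times$, and $gAg^{-1}=(A')^u$. Write $\Phi(t^N)=b_1(t')^{uN}$. By (2), $\Phi(t^{N^2})=b_2(t')^{uN^2}$ with $b_2\equiv Nb_1\equiv0\pmod N$.

So $\Phi(U_N)\subset U'_N$, and equality holds because the indices agree. Consequently $\alpha'_N(gx)=\alpha_N(x)$. Also $gO_N(v)=O'_N(gv)$. Hence
$$\mu'(gv)=\mu(v)\qquad\text{for all }v\in L_p\setminus0.\tag{5}$$

**Step 2: $g$ is an isometry.** The $A$-invariant quadratic forms on $\mathbb Q_p^2$ form a line, since $A$ acts on quadratic forms with eigenvalues $\lambda^2,1,\lambda^{-2}$. So $Q'\circ g=\kappa Q$ for some $\kappa\in\mathbb Q_p^\times$.

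Let $v\in L\setminus0$. By (5) and Proposition 4.1, $\overline{\Gamma'}gv$ meets $L$, and $\kappa Q(v)$ is an integer with the same sign as $Q(v)$. This proves $gL\subset\overline{\Gamma'}\cdot L$. As the values of $Q$ have greatest common divisor $1$, it also shows that $\kappa$ is a positive integer. By symmetry, so is $\kappa^{-1}$. Thus $\kappa=1$.

For $n\ge1$, let $r(n)$ be the number of $\Gamma$-orbits in $\{x\in L:Q(x)=n\}$. Sum (5) over the $\overline\Gamma$-orbits in $\{v\in L_p:Q(v)=n\}$. Only finitely many terms are nonzero, and Proposition 4.1 gives
$$\sqrt D\,r(n)=\sqrt{D'}\,r'(n)\qquad(n\ge1).\tag{6}$$

**Step 3: $|\lambda|=|\lambda'|$ and $D=D'$.** By (1), the bounded region
$$\{0<Q\le1,\ 1\le|\xi_+/\xi_-|<\lambda^2\}$$
has area $2\log|\lambda|/\sqrt D$. Let $K\geq 1$ be an integer. Counting the points of each coset of $KL$ in the dilates of this region gives
$$\lim_{H\to\infty}\frac1H\sum_{n\le H}\sqrt D\,r(n)e^{2\pi in/K}=2\log|\lambda|\cdot G_K,\qquad G_K:=\frac1{K^2}\sum_{x\in L/KL}e^{2\pi iQ(x)/K}.$$
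By (6), the case $K=1$ gives $|\lambda|=|\lambda'|$. It follows that $G_K=G'_K$ for all $K$.

Let $L^\#$ be the dual lattice of $L$ with respect to $B$, so that $[L^\#:L]=D$. Suppose $D^2\mid K$. Expanding $|G_K|^2$ and using orthogonality of characters gives
$$|G_K|^2=\frac1{K^2}\sum_{y\in KL^\#/KL}e^{2\pi iQ(y)/K}=\frac D{K^2}.$$
The last equality holds because $Q(Kw)/K=(K/D^2)Q(Dw)\in\mathbb Z$ for $w\in L^\#$. Taking $K=(DD')^2$ yields $D=D'$.

**Step 4: $\lambda=\lambda'$.** Otherwise $\lambda=-\lambda'$. Then $(A')^u=gAg^{-1}$ commutes with $A'$ and has the characteristic polynomial of $-A'$, so it equals $-(A')^{\pm1}$. This puts $-I$ in the torsion-free group $\overline{\Gamma'}\simeq\mathbb Z_p$, a contradiction.

**Step 5: conclusion.** By Weber's theorem, $Q$ represents an odd prime $\ell$. By (6), so does $Q'$. Lemma 5.1 with $j=0$ gives an integral isometry, and Lemma 3.1 gives $M_A\cong M_{A'}$. ∎

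## 6. Theorem 2.2 for semi-bundles

Let $p=2$, $Y=Y(\sigma_0,\sigma_1)$ and $Y'=Y(\sigma'_0,\sigma'_1)$, and let $\Phi:\Pi(Y)\to\Pi(Y')$ be an $\alpha$-isomorphism. By Lemma 3.3, $g\overline\Delta g^{-1}=\overline{\Delta'}$, and $\Phi$ restricts to an $\alpha$-isomorphism $\Pi(M_A)\to\Pi(M_{A'})$. So Proposition 5.2 applies. We will replace $g$ by an integral matrix that still conjugates $\overline\Delta$ to $\overline{\Delta'}$.

**Step 1: a vector close to the axis of $\sigma_0$.** The infinite compact group $\overline\Gamma$ is open in the one-dimensional $2$-adic Lie group $SO(Q,\mathbb Q_2)$. Hence $\overline\Delta$ is open in $O(Q,\mathbb Q_2)$.

Since $\sigma_0$ preserves $Q$, we have $Q(xe_0+yf_0)=ax^2+cy^2$ with $\gcd(a,c)=1$. Write $a=2^ja_0$ with $a_0$ odd. For $k>j$, the form $a_0x^2+2^{2k-j}cy^2$ is primitive, with positive nonsquare discriminant. By Weber's theorem it takes an odd prime value $\ell$ at some $(x,y)$, and $x$ is then odd. The vector
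$$v=xe_0+2^kyf_0$$
satisfies $Q(v)=2^j\ell$, $v\notin2L$ and $B(v,L)\subset2^{j+1}\mathbb Z$.

Let $R_v\in O(Q,\mathbb Q_2)$ be the reflection that fixes $v$ and negates $v^\perp$. As $k\to\infty$, the line $\mathbb Q_2v$ tends to $\mathbb Q_2e_0$, so $R_v\to\sigma_0$. Fix $k$ large enough that $R_v\in\overline\Delta$.

**Step 2: an integral isometry.** By Proposition 5.2, there is $g_1\in\overline{\Gamma'}g$ such that $v'=g_1v$ lies in $L$. The map $g_1$ is an isometry $(L_2,Q)\to(L_2,Q')$ that conjugates $\overline\Delta$ to $\overline{\Delta'}$. Therefore $Q'(v')=2^j\ell$, $v'\notin2L$ and $B'(v',L)\subset2^{j+1}\mathbb Z$. Both $v$ and $v'$ are primitive, since the odd part of $2^j\ell$ is squarefree.

Lemma 5.1 gives $h\in GL_2(\mathbb Z)$ with $Q'\circ h=Q$ and $hv=v'$. The isometry $g_1^{-1}h$ fixes $v$, so it is $I$ or $R_v$. In either case it lies in $\overline\Delta$. Hence
$$h\overline\Delta h^{-1}=\overline{\Delta'}.$$
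Replacing $h$ by $h\sigma_0$ if necessary, we may assume $\det h=1$. Then $hAh^{-1}=A'$ by Lemma 3.1.

**Step 3: matching the reflections.** The group $\overline{\Gamma'}\cap SL_2(\mathbb Z)$ is torsion-free, contains $A'$, and is discrete in $SO(Q',\mathbb R)\simeq\mathbb R^\times$. So it is infinite cyclic, say generated by $\eta$. Write $A'=\eta^d$. The integer $d$ is odd, because the topological generator $A'$ of $\overline{\Gamma'}\simeq\mathbb Z_2$ is not a square in that group.

The matrix $h\sigma_0h^{-1}$ is integral, lies in $\overline{\Delta'}$ and has determinant $-1$. So it equals $\eta^e\sigma'_0$ for some $e\in\mathbb Z$. Choose $i$ with $e+2i\in\{0,d\}$. Since $\sigma'_0\eta\sigma'_0=\eta^{-1}$, the matrix $\eta^ih$ conjugates $\sigma_0$ to
$$\eta^{e+2i}\sigma'_0\in\{\sigma'_0,\sigma'_1\}.$$
It still conjugates $A$ to $A'$. Lemma 3.2 now gives $Y\cong Y'$. This completes the proof of Theorem 2.2. ∎

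**Proof of Theorem A.** The "if" statements are trivial. Part (2) follows from Lemma 2.1 and Theorem 2.2. For part (1), apply part (2) if either manifold is $p$-large for some $p$. Otherwise both are the unique oriented bundle of trace $3$. ∎

## 7. Connected sums

**Lemma 7.1.** *Let $A$ be hyperbolic. Every nontrivial deck transformation $\gamma$ of the cyclic cover $M_{A^m}\to M_A$ has $\alpha(M_{A^m},\gamma)=0$.*

*Proof.* The action extends freely over $X_m$, with $\gamma$ acting as $F^k$ for some $k\not\equiv0\pmod m$. By (α1), it suffices to show that $\operatorname{Sign}(F^k,X_m)=0$.

For $|\omega|=1$, consider the $s$-dimensional space of complex sequences with $u_{i+s}=\bar\omega u_i$, and on it the Hermitian operator
$$(H_\omega u)_i=u_{i-1}-a_iu_i+u_{i+1}.$$
When $\omega^m=1$, this represents the intersection form on the $\omega$-eigenspace of $F$ in $H_2(X_m;\mathbb C)$.

A sequence in $\ker H_\omega$ has the form $u_i=\phi(w_i)$, where $\phi$ is a linear functional with $\phi\circ A=\bar\omega\phi$. Since $A$ is hyperbolic, $\phi=0$. So $\operatorname{sign}H_\omega$ is constant on the unit circle, and
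$$\operatorname{Sign}(F^k,X_m)=\sum_{\omega^m=1}\omega^k\operatorname{sign}H_\omega=0.\qquad∎$$

We write $\amalg$ for the free pro-$p$ product. We use the pro-$p$ Kurosh theorem of Herfort and Ribes [HR]: *a topologically finitely generated closed subgroup of $G_1\amalg\cdots\amalg G_n$ is the free pro-$p$ product of a free pro-$p$ group and its intersections with certain conjugates of the $G_j$.*

**Lemma 7.2.** *Let $Z$ be a $p$-large Sol manifold. Any closed subgroup of $G_1\amalg\cdots\amalg G_n$ isomorphic to $\Pi(Z)$ lies in a conjugate of some $G_j$.*

*Proof.* The group $\Pi(Z)$ is not procyclic. So by the Kurosh theorem, it suffices to rule out a splitting $\Pi(Z)=H_1\amalg H_2$ with both factors nontrivial.

If both factors have order $2$, the product is virtually procyclic and cannot contain $L_p$. Otherwise $\Pi(Z)$ maps onto $K_1\amalg K_2$, where $K_1,K_2$ are nontrivial finite $p$-groups, not both of order $2$. The kernel of $K_1\amalg K_2\to K_1\times K_2$ is free pro-$p$ of rank $(|K_1|-1)(|K_2|-1)\ge2$. So $\Pi(Z)$ has open subgroups needing arbitrarily many generators.

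But by §3.3, $\Pi(Z)$ has a subnormal series with at most four procyclic quotients. Each of its closed subgroups is therefore generated by four elements, a contradiction. ∎

**Proof of Theorem B.** Put $G_i=\Pi(Y_i)$ and $G'_j=\Pi(Y'_j)$. Then $\Pi(Y)=\coprod G_i$ and $\Pi(Y')=\coprod G'_j$. Let $q_i$ and $q'_j$ be the retractions onto the factors that kill all other factors. Let $\Phi$ be the isomorphism of Lemma 2.1. The factor belonging to a summand that is not $p$-large is procyclic.

*Matching the factors.* Let $Y_i$ be $p$-large. By Lemma 7.2, $\Phi(G_i)$ lies in a conjugate $J'$ of some $G'_j$, and $Y'_j$ must be $p$-large. Likewise, $\Phi^{-1}(J')$ lies in a conjugate $J$ of some $G_k$.

Since $G_i\subset J$, applying $q_i$ shows that $k=i$. The map $q_i$ is injective on $J$ and already surjective on $G_i$. So $J=G_i$, and $\Phi(G_i)=J'$. The retractions show that distinct nontrivial factors are not conjugate. By symmetry, $i\mapsto j$ is therefore a bijection between the $p$-large summands of $Y$ and those of $Y'$.

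*Matching the summands.* Fix such a pair $i,j$, and put $\psi=q'_j\Phi$. Then $\psi|_{G_i}$ is an isomorphism onto $G'_j$. Let $U\le G'_j$ be open, and let $\gamma\in N_{G'_j}(U)\setminus U$. A cover of a connected sum is obtained from the induced covers of the summands by equivariant $0$-surgeries. So Lemma 2.1 and (α3) give
$$\sum_k\alpha(Y_k,\psi|_{G_k};U,\gamma)=\alpha(Y,\psi;U,\gamma)=\alpha(Y',q'_j;U,\gamma)=\alpha_{Y'_j}(U,\gamma).\tag{7}$$
Here we used that a trivial homomorphism contributes zero, since $\gamma$ then preserves no component of the cover.

Every term with $k\ne i$ on the left of (7) vanishes:

* If $Y_k$ is $p$-large, then $\Phi(G_k)$ is conjugate to a factor other than $G'_j$. So $\psi|_{G_k}$ is trivial.
* If $Y_k$ is a semi-bundle that is not $p$-large, then $p$ is odd and $G_k$ is finite. In this case $Y'_j$ is a bundle and $G'_j$ is torsion-free. So $\psi|_{G_k}$ is again trivial.
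* If $Y_k$ is a bundle that is not $p$-large, then $G_k=\mathbb Z_p$ comes from the base circle. Every component of the cover is then a cyclic cover as in Lemma 7.1. The term vanishes by that lemma and (α3).

Thus (7) says that $\psi|_{G_i}$ is an $\alpha$-isomorphism. By Theorem 2.2, $Y_i\cong Y'_j$. This proves the first assertion.

For a $\mathbb Z$-homology cobordism, apply the first assertion at every prime. Every oriented Sol manifold other than the trace $3$ bundle then occurs equally often in $Y$ and $Y'$. That bundle has $b_1=1$, and $b_1(Y)=b_1(Y')$, so it too occurs equally often. Hence $Y\cong Y'$. ∎

## References

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

[Cha] J. C. Cha, *Link concordance, homology cobordism, and Hirzebruch-type defects from iterated p-covers*, J. Eur. Math. Soc. 12 (2010), 555–610; arXiv:0705.0088.

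[DW] M. Doig and S. Wehrli, *A combinatorial proof of the homology cobordism classification of lens spaces*, arXiv:1505.06970.

[Fu] L. Funar, *Torus bundles not distinguished by TQFT invariants*, Geom. Topol. 17 (2013), 2289–2344.

[GL] P. Gilmer and C. Livingston, *On embedding 3-manifolds in 4-space*, Topology 22 (1983), 241–252.

[Hi] F. Hirzebruch, *Hilbert modular surfaces*, Enseign. Math. 19 (1973), 183–281.

[HR] W. Herfort and L. Ribes, *Subgroups of free pro-p-products*, Math. Proc. Cambridge Philos. Soc. 101 (1987), 197–206.

[LP] T. Lidman and J. Pinzón-Caicedo, *Homology cobordism for some Sol manifolds*, arXiv:2512.19868.

[ME] M. Miller Eismeier, *Fourier transforms and integer homology cobordism*, arXiv:2206.07029.

[Sco] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983), 401–487.

[Scz] R. Sczech, *Eisenstein cocycles for $GL_2\mathbb Q$ and values of L-functions in real quadratic fields*, Comment. Math. Helv. 67 (1992), 363–382.

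[St] J. Stallings, *Homology and central series of groups*, J. Algebra 2 (1965), 170–181.

[Wa] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., Amer. Math. Soc., 1999.

[We] H. Weber, *Beweis des Satzes, dass jede eigentlich primitive quadratische Form unendlich viele Primzahlen darzustellen fähig ist*, Math. Ann. 20 (1882), 301–329.
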